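\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\St}{St}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Metrizability of definable topologies]{Metrizability of definable topological spaces in o-minimal structures}
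\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the metrization problem, in all dimensions, for topological spaces definable in o-minimal expansions of the real field. We characterize metrizability and the existence of a definable metric by two parallel first-order conditions, the second of which is valid in any o-minimal expansion of an ordered field. Both properties are therefore definable in families, and decidable for semialgebraic spaces. Over the reals, a definable metric exists if and only if a Borel one does, and every metrizable space of dimension at most two has one. This fails in dimension three, which answers a question of And\'ujar Guerrero and Thomas. As an application, we prove in ZFC that the normal Moore space conjecture holds for definable spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\RR=(R,+,\cdot,<,\ldots)$ be an o-minimal expansion of an ordered field. A \emph{definable topological space} is a definable set $X\subseteq R^m$ with a topology $\tau$ that has a uniformly definable basis. Besides euclidean sets and definable manifolds~\cite{vdD}, this class contains the definable metric spaces of Walsberg~\cite{Wal} and many of the standard counterexamples of general topology, such as the Sorgenfrey Line and the Moore Plane.

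Spaces of dimension one were analysed by Peterzil and Rosel~\cite{PR} and by And\'ujar Guerrero and Thomas~\cite{AT}. The latter authors proved that, over the reals and certain other fields, a metrizable space of dimension one has a definable metric. They asked whether this remains true in higher dimensions~\cite[Theorem 10.2, Question 10.6]{AT}. Their proof rests on a decomposition of one-dimensional Hausdorff spaces into four kinds of intervals, and their examples show that much of that theory breaks down in the plane.

In this paper we determine, in every dimension, which definable spaces are metrizable and which have a definable metric. Fix a definable family of open sets $U(x,t)$ that shrink to a neighbourhood basis at $x$ as $t\to 0$, and let
\[
\Gamma(x,r,\delta,\eps)=\{y\in X : U(x,r)\cap U(y,\delta)\neq\emptyset \text{ and } U(x,r)\not\subseteq U(y,\eps)\}.
\]
Say that a point $c$ of a definable set $W\subseteq X$ is \emph{singular} if
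\[
\exists \eps\ \forall\delta\ \exists x\ \forall r\quad \{y\in W : |y-c|<\delta\}\cap\Gamma(x,r,\delta,\eps)\neq\emptyset.
\]
Say that it is \emph{essentially singular} if the same holds with ``is non-empty'' replaced by ``has dimension $\dim W$''. We write $S(W)$ and $S^*(W)$ for the sets of singular and essentially singular points of $W$. Our first result concerns metrizability in the classical sense.

\begin{introtheorem}[Theorems~\ref{thm:metr} and~\ref{thm:families}]\label{A}
Suppose that $\RR$ expands the real field. A Hausdorff definable space $(X,\tau)$ is metrizable if and only if $\dim S^*(W)<\dim W$ for every non-empty definable $W\subseteq X$. Moreover, the metrizable members of a definable family of spaces form a definable subfamily, and metrizability of semialgebraic spaces is decidable.
\end{introtheorem}

Thus metrizability is a first-order property, although the metrics that witness it need not even be Borel. The corresponding statements for separability and second-countability are due to And\'ujar Guerrero~\cite{AG}. Our proof colours the points of $X$ by means of a transcendence basis. This device comes from work on countable partitions of euclidean space (see~\cite{Kun,Sch1}). The closest precedent that we know for the decidability statement is Schmerl's theorem on semialgebraic graphs with countable colouring number~\cite{Sch2}.

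Replacing $S^*$ by $S$ gives the criterion for a definable metric.

\begin{introtheorem}[Theorem~\ref{thm:def} and Proposition~\ref{prop:borel}]\label{B}
A Hausdorff definable space $(X,\tau)$ is definably metrizable if and only if $\dim S(W)<\dim W$ for every non-empty definable $W\subseteq X$. This property is also definable in families. If $\RR$ expands the real field, then it holds if and only if $\tau$ is induced by a Borel metric.
\end{introtheorem}

The main step is a definable version of the Niemytzki--Wilson metrization theorem. The classical proof of that theorem takes an infimum over all finite chains of points~\cite{Frink}, an operation that destroys definability. We argue instead by induction on dimension. One consequence is that all Hausdorff definable uniform spaces are definably metrizable (Corollary~\ref{cor:uniform}).

Comparing the two criteria, we answer the question from~\cite{AT} and find the exact dimension at which the answer changes.

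\begin{introtheorem}[Theorem~\ref{thm:two} and Proposition~\ref{prop:example}]\label{C}
If $\RR$ expands the real field, then every metrizable definable space of dimension at most two is definably metrizable. For every $\RR$ there is a semialgebraic space of dimension three that is metrizable but not definably metrizable.
\end{introtheorem}

Definable forms of conjectures of Gruenhage and Fremlin were obtained in~\cite{AT}. In the same spirit, we apply Theorem~\ref{A} to the normal Moore space conjecture, which asserts that normal Moore spaces are metrizable. It fails under the continuum hypothesis and its consistency requires large cardinals~\cite{Fle}, while it holds under the Product Measure Extension Axiom~\cite{Nyi}. For definable spaces no additional axiom is needed.

\begin{introtheorem}[Theorem~\ref{thm:moore}]\label{D}
Every normal Moore space definable in an o-minimal expansion of the real field is metrizable.
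\end{introtheorem}

The paper is organized as follows. Sections~\ref{sec:defs} and~\ref{sec:prelim} contain definitions and preliminary results. We prove Theorems~\ref{A} and~\ref{D} in Section~\ref{sec:metr}, and Theorem~\ref{B} in Section~\ref{sec:def}. Section~\ref{sec:two} treats spaces of dimension at most two. The three-dimensional counterexample is in Appendix~\ref{sec:examples}, which can be read immediately after Section~\ref{sec:prelim}.

\section{Definitions}\label{sec:defs}

Throughout, $\RR$ is an o-minimal expansion of an ordered field, ``definable'' allows parameters, and $(X,\tau)$ is a Hausdorff definable topological space with $X\subseteq R^m$. As in~\cite{AT}, metrics take values in $R$. The space is \emph{(definably) metrizable} if $\tau$ is induced by a (definable) metric. The letters $r,t,\delta,\eps$ denote positive elements of $R$.

We use $e$ as a prefix or subscript for the euclidean topology, and write $\partial_eZ=\cl_eZ\setminus Z$. The words \emph{near}, \emph{dense}, \emph{meagre} and \emph{Borel} refer to the euclidean topology. We let $|\cdot|$ be the supremum norm, put $W(c,\delta)=\{y\in W:|y-c|<\delta\}$, and set $\dim\emptyset=-\infty$. For a cover $\GG$, the star $\St(Z,\GG)$ is the union of the members of $\GG$ that meet $Z$.

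\begin{definition}
A \emph{gauge} for $(X,\tau)$ is a definable family of $\tau$-open sets $U(x,t)$, for $x\in X$ and $t>0$, that is increasing in $t$ and such that $\{U(x,t):t>0\}$ is a neighbourhood basis at $x$.
\end{definition}

Gauges exist by Lemma~\ref{lem:gauge} below. We fix one, and define $\Gamma(x,r,\delta,\eps)$ as in the introduction. This set shrinks when $r$ or $\delta$ decreases, and grows when $\eps$ decreases. We use these monotonicity properties without comment.

\begin{definition}
A set $A\subseteq X$, not necessarily definable, is \emph{$(\delta,\eps)$-uniform} if for every $x\in X$ there is $r$ with $A\cap\Gamma(x,r,\delta,\eps)=\emptyset$.
\end{definition}

Subsets and finite unions of $(\delta,\eps)$-uniform sets are $(\delta,\eps)$-uniform.

\begin{definition}
For definable $W\subseteq X$, let
\begin{align*}
S_\eps(W)&=\{c\in W:\forall\delta\ \exists x\in X\ \forall r\quad W(c,\delta)\cap\Gamma(x,r,\delta,\eps)\neq\emptyset\},\\
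S^*_\eps(W)&=\{c\in W:\forall\delta\ \exists x\in X\ \forall r\quad \dim\big(W(c,\delta)\cap\Gamma(x,r,\delta,\eps)\big)=\dim W\}.
\end{align*}
Let $S(W)=\bigcup_\eps S_\eps(W)$ and $S^*(W)=\bigcup_\eps S^*_\eps(W)$.
\end{definition}

These sets are definable. A point $c\in W$ lies outside $S_\eps(W)$ exactly when some $e$-neighbourhood of $c$ in $W$ is $(\delta,\eps)$-uniform for some $\delta$. In particular, $V\subseteq W$ implies $S(V)\subseteq S(W)$.

\section{Preliminary results}\label{sec:prelim}

We use cell decomposition, monotonicity and definable choice freely, together with the following standard consequences of o-minimality (see~\cite{vdD}). Let $W$ be non-empty and definable. A \emph{patch} of $W$ is a cell of dimension $\dim W$ that is an $e$-open subset of $W$.

\begin{enumerate}[(F1)]
\item $\dim\partial_eW<\dim W$.
\item A definable subset of $W$ has dimension $\dim W$ if and only if it contains a patch of $W$.
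\item A positive definable function on $W$ is bounded away from zero near each point of $W$ outside a definable set of smaller dimension.
\end{enumerate}
By (F2) and (F3), if definable sets $Z_\eps$ form a definable family that grows as $\eps$ decreases, then $\dim\bigcup_\eps Z_\eps=\max_\eps\dim Z_\eps$. This applies to $S_\eps(W)$ and $S^*_\eps(W)$.

We write $\dim(c/F)$ for the rank of a tuple $c$ over a set $F$ in the pregeometry $\dcl$. If $W$ is $F$-definable, then $c\in W$ is \emph{generic in $W$ over $F$} when $\dim(c/F)=\dim W$. Such a point lies in no $F$-definable set of smaller dimension, and so:
\begin{enumerate}[(F1)]
\setcounter{enumi}{3}
\item An $F$-definable property of a point $c$ generic in $W$ over $F$ holds at all points of $W$ near $c$.
\end{enumerate}
Generic points over finite sets exist if the language is countable and either $R=\R$ or $\RR$ is $\aleph_1$-saturated.

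We also need a theorem of And\'ujar Guerrero, Thomas and Walsberg~\cite[Corollary 25]{ATW}: if a definable family $\{Z_u:u\in\Omega\}$ of non-empty sets is downward directed under inclusion, then there is a definable $\gamma:(0,\infty)\to\Omega$ such that, for each $u$, we have $Z_{\gamma(t)}\subseteq Z_u$ for all small $t$.

\begin{lemma}\label{lem:gauge}
Every definable space has a gauge. Gauges can be chosen uniformly for a definable family of spaces, and over the same parameters.
\end{lemma}
\begin{proof}
Apply the quoted theorem to the basic open sets $Z_u$ containing a point $x$. It holds in every elementary extension, so by compactness and definable choice we obtain $\gamma(x,t)$ uniformly in $x$ and in the space, without new parameters. Put $U(x,t)=\bigcup_{0<s\leq t}Z_{\gamma(x,s)}$.
\end{proof}

\begin{lemma}\label{lem:Ad}
Let $d$ be any metric inducing $\tau$, and let
\[
A_d(\delta,\eps)=\{y\in X: d(z,w)\geq\delta\text{ for all }z\in U(y,\delta)\text{ and }w\in X\setminus U(y,\eps)\}.
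\]
This set is $(\delta,\eps)$-uniform. For fixed $\eps$, every $y\in X$ belongs to $A_d(\delta,\eps)$ for all small $\delta$.
\end{lemma}
\begin{proof}
If $U(x,r)$ has diameter less than $\delta$, then $\Gamma(x,r,\delta,\eps)$ misses $A_d(\delta,\eps)$. For the second statement, choose $a>0$ such that $U(y,\eps)$ contains the $d$-ball of radius $2a$ about $y$. Any $\delta\leq a$ for which $U(y,\delta)$ lies in the ball of radius $a$ will do.
\end{proof}

\section{Metrizability}\label{sec:metr}

In this section $\RR$ expands the real field.

\subsection{The criterion}

We use Moore's metrization theorem~\cite[Theorem 5.4.2]{Eng}. It says that a Hausdorff space is metrizable if it has countably many open covers such that, whenever $V$ is a neighbourhood of a point $y$, there are a neighbourhood $O$ of $y$ and one of these covers $\GG$ with $\St(O,\GG)\subseteq V$.

\begin{lemma}\label{lem:cover}
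Suppose that, for every rational $\eps$, the set $X$ is a countable union of sets each of which is $(\delta,\eps)$-uniform for some $\delta$. Then $(X,\tau)$ is metrizable.
\end{lemma}
\begin{proof}
For each of the countably many triples $(A,\delta,\eps)$ involved, choose $r_x$ with $A\cap\Gamma(x,r_x,\delta,\eps)=\emptyset$, and form the cover $\GG=\{U(x,r_x):x\in X\}$. For $y\in A$ we have $\St(U(y,\delta),\GG)\subseteq U(y,\eps)$. So Moore's theorem applies.
\end{proof}

\begin{lemma}\label{lem:witness}
Let $C\subseteq S^*_\eps(W)$ be a patch of $W$. There is a countable $D\subseteq X$ with the following property. If $A\subseteq C$ is somewhere dense in $C$ and $\delta>0$, then some $x\in D$ satisfies $A\cap\Gamma(x,r,\delta,\eps)\neq\emptyset$ for all $r$. In particular, $A$ is not $(\delta,\eps)$-uniform.
\end{lemma}
\begin{proof}
For each $c$ in a countable dense subset of $C$ and each rational $\delta'$, put into $D$ a point $x$ as in the definition of $c\in S^*_\eps(W)$. Given $A$ and $\delta$, choose such $c$ and $\delta'\leq\delta$ so that $W(c,\delta')\subseteq C$ and $A$ is dense in $W(c,\delta')$. For the corresponding $x$, every set $W(c,\delta')\cap\Gamma(x,r,\delta',\eps)$ contains a patch, and hence meets $A$.
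\end{proof}

\begin{theorem}\label{thm:metr}
The space $(X,\tau)$ is metrizable if and only if $\dim S^*(W)<\dim W$ for every non-empty definable $W\subseteq X$.
\end{theorem}
\begin{proof}
Suppose that $d$ induces $\tau$ and that the inequality fails for $W$. Then some $S^*_\eps(W)$ contains a patch $C$ of $W$. By the Baire category theorem, one of the sets $C\cap A_d(1/j,\eps)$ is somewhere dense in $C$. This contradicts Lemmas~\ref{lem:Ad} and~\ref{lem:witness}.

Conversely, assume the inequalities. Passing to a reduct, we may suppose that the language is countable and that $X$ and $U$ are definable without parameters. Let $T$ be a basis of $\R$ for $\dcl$, and fix a rational $\eps$. We colour $X$ with countably many colours so that Lemma~\ref{lem:cover} applies to the colour classes.

Given $y\in X$, choose a tuple $a=(a_1,\ldots,a_n)$ of distinct elements of $T$ with $y\in\dcl(a)$. For $I\subseteq\{1,\ldots,n\}$, let $a_I$ be the corresponding subtuple. Choose an $a_I$-definable set $W_I\subseteq X$ in which $y$ is generic over $a_I$. The set $S^*_\eps(W_I)$ is $a_I$-definable and has smaller dimension, so it does not contain $y$. Intersecting each $W_I$ with a small rational box around $y$, we obtain $a_I$-definable sets $V_I\ni y$ with $\dim V_I=\dim(y/a_I)$, and a rational $\delta$, such that
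\begin{equation}\label{eq:thin}
\forall x\in X\ \exists r\quad\dim\big(V_I\cap\Gamma(x,r,\delta,\eps)\big)<\dim V_I.
\end{equation}
Choose formulas $\varphi_I$ without parameters such that $\varphi_I(\cdot,a_I)$ defines $V_I$. The colour of $y$ is $(n,\delta,(\varphi_I)_I)$.

Let $A$ be the class of this colour. We show that it is $(\delta,\eps)$-uniform. Fix $x\in X$ and a finite $F\subseteq T$ with $x\in\dcl(F)$. For $y\in A$, with chosen tuple $a$, let $I=\{i:a_i\in F\}$ and $V(y)=V_I$. The set $V(y)$ is determined by $I$ and by the tuple $a_I$ from $F$. Hence only finitely many sets $V(y)$ occur as $y$ ranges over $A$, and a single rational $r$ satisfies~\eqref{eq:thin} for all of them.

Since $T$ is independent, $a$ is independent from $F$ over $a_I$. Therefore
\[
\dim(y/F)=\dim(y/a_I)=\dim V(y).
\]
The set $V(y)\cap\Gamma(x,r,\delta,\eps)$ is $F$-definable and has smaller dimension, so it does not contain $y$. Thus $A\cap\Gamma(x,r,\delta,\eps)=\emptyset$.
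\end{proof}

\subsection{Definability in families}

The criterion quantifies over all definable sets $W$. We now show that a single definable family of test sets is enough. Let $\VV_0=\{X\}$, and let $\VV_{i+1}$ consist of the sets
\[
V,\qquad S^*_\eps(V),\qquad V(c,\delta)\cap\Gamma(x,r,\delta,\eps),
\]
for $V\in\VV_i$ and all values of the other parameters. Each $\VV_i$ is a definable family.

\begin{theorem}\label{thm:families}
Let $n\geq\dim X$. Then $(X,\tau)$ is metrizable if and only if $\dim S^*(V)<\dim V$ for all non-empty $V\in\VV_n$. Consequently, the metrizable members of a definable family of spaces form a definable subfamily. There is an algorithm that decides whether a space given by formulas in the language of ordered rings is metrizable.
\end{theorem}
\begin{proof}
Suppose that $\dim S^*_\eps(W)=\dim W$ for some non-empty definable $W$. By Theorem~\ref{thm:metr}, it suffices to find such a set in $\VV_n$. Call a definable set $V$ \emph{large} if $\dim(V\cap S^*_\eps(W))=\dim W$. Let $i$ be maximal such that some large $V\in\VV_i$ has $\dim V\leq n-i$, and fix this $V$. Since $X$ is large and the empty set is not, $0\leq i\leq n$. By maximality, every large subset of $V$ in $\VV_{i+1}$ has dimension $\dim V$.

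Let $C\subseteq V\cap S^*_\eps(W)$ be a patch of $W$. Take $c\in C$ and any $\delta$ small enough that $W(c,\delta)\subseteq C$. There is $x$ such that $W(c,\delta)\cap\Gamma(x,r,\delta,\eps)$ has dimension $\dim W$ for all $r$. Then each $V(c,\delta)\cap\Gamma(x,r,\delta,\eps)$ is large, and so has dimension $\dim V$. Hence $C\subseteq S^*_\eps(V)$. So $S^*_\eps(V)$ is large too, and $\dim S^*_\eps(V)=\dim V$, as required.

The resulting condition is first-order, uniformly in the gauge, and so is being Hausdorff. This gives definability in families. For a semialgebraic space, use Tarski's decision procedure to search for a formula that defines a gauge, and then to evaluate the condition.
\end{proof}

\subsection{The normal Moore space conjecture}

A \emph{Moore space} is a regular Hausdorff space with open covers $\GG_1,\GG_2,\ldots$ such that the sets $\St(y,\GG_n)$ form a neighbourhood basis at each point $y$. For open $G$, the set $G^{(n)}=\{y:\St(y,\GG_n)\subseteq G\}$ is closed, and $G=\bigcup_nG^{(n)}$.

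We use two classical results. Jones's lemma~\cite{Jon} says that a separable normal space has no closed discrete subspace of cardinality $2^{\aleph_0}$. Mycielski's theorem~\cite[Theorem 19.1]{Kec} says that, if $C$ is a non-empty perfect Polish space and $P\subseteq C^2$ is comeagre, then $C$ contains a Cantor set all of whose pairs of distinct points lie in $P$.

\begin{theorem}\label{thm:moore}
If $(X,\tau)$ is a normal Moore space, then it is metrizable.
\end{theorem}
\begin{proof}
Suppose not. By Theorem~\ref{thm:metr}, there are $W$, $\eps$ and a patch $C\subseteq S^*_\eps(W)$ of $W$. Let $D$ be given by Lemma~\ref{lem:witness}. Category refers to the Polish space $C$.

We first claim that $C\cap\cl_\tau D$ is non-meagre. Otherwise, as $X\setminus\cl_\tau D$ is a countable union of $\tau$-closed sets, there is a $\tau$-closed $H$ disjoint from $\cl_\tau D$ with $C\cap H$ non-meagre. By normality, $H$ has a $\tau$-open neighbourhood $V$ with $D\cap\cl_\tau V=\emptyset$. For some $\delta$, the set $\{y\in C:U(y,\delta)\subseteq V\}$ is somewhere dense. Lemma~\ref{lem:witness} then gives $x\in D$ such that every $U(x,r)$ meets $V$, a contradiction.

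The set $\cl_\tau D=\bigcap_j\bigcup_{x\in D}\{y:x\in U(y,1/j)\}$ is Borel. So, after shrinking $C$, we may assume that it is comeagre in $C$.

Well-order each cover $\GG_n$. For $y\in C$, choose $n$ with $\St(y,\GG_n)\subseteq U(y,\eps)$, and let $G(y)$ be the first member of $\GG_n$ containing $y$. Choose $k$ and a rational $\eta>0$ with
\[
U(y,\eta)\subseteq\St(y,\GG_k)\subseteq G(y).
\]
The triple $(n,k,\eta)$ is constant on a non-meagre set $A$. Shrinking $C$ again, we may assume that $A\subseteq C$ is non-meagre in every non-empty $e$-open subset of $C$. If $y,y'\in A$ and $y'\in U(y,\eta)$, then $y$ and $y'$ lie in a common member of $\GG_k$. So $y'\in G(y)$ and $y\in G(y')$, whence $G(y)=G(y')$.

Each set $A_G=\{y\in A:G(y)=G\}$ is meagre. Indeed, $A_G\subseteq G^{(k)}$, and by normality there is a $\tau$-open $V$ with $G^{(k)}\subseteq V\subseteq\cl_\tau V\subseteq G$. If $A_G$ were non-meagre, then $A'=\{y\in A_G:U(y,\delta)\subseteq V\}$ would be somewhere dense for some $\delta$. We have $G\subseteq U(y,\eps)$ for all $y\in A'$, and every point of $X$ has a $\tau$-neighbourhood that is contained in $G$ or misses $V$. So $A'$ would be $(\delta,\eps)$-uniform, contrary to Lemma~\ref{lem:witness}. In particular, $\dim C\geq 1$.

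Now consider the definable set
\[
P=\{(y,y')\in C^2:y\notin U(y',\eta)\text{ and }y'\notin U(y,\eta)\}.
\]
For $y\in A$, its fibre over $y$ contains the dense set $A\setminus A_{G(y)}$. Hence $P$ is dense in $C^2$ and, being definable, it is comeagre. Mycielski's theorem, applied to $P\cap(\cl_\tau D)^2$, gives a $\tau$-discrete set $Z\subseteq\cl_\tau D$ of cardinality $2^{\aleph_0}$.

The sets $Z_j=\{y\in Z:\St(y,\GG_j)\cap Z=\{y\}\}$ cover $Z$. Each is $\tau$-closed and discrete, because no member of $\GG_j$ contains two of its points. Since $2^{\aleph_0}$ has uncountable cofinality, some $Z_j$ has cardinality $2^{\aleph_0}$. This contradicts Jones's lemma for $\cl_\tau D$.
\end{proof}

\section{Definable metrizability}\label{sec:def}

We return to an arbitrary o-minimal expansion of an ordered field. Given $\rho:X^2\to[0,1]$, write
\[
B(x,t)=B^1(x,t)=\{y:\rho(x,y)<t\},\qquad B^{k+1}(x,t)=\bigcup_{y\in B^k(x,t)}B(y,t).
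\]

\begin{definition}
A \emph{coherent distance} on $(X,\tau)$ is a symmetric function $\rho:X^2\to[0,1]$ such that each $B(x,t)$ is a $\tau$-neighbourhood of $x$, and the sets $B^2(x,t)$ form a neighbourhood basis at $x$.
\end{definition}

By induction, the sets $B^k(x,t)$ then form a neighbourhood basis at $x$ for each fixed $k$. A coherent distance restricts to one on any subspace. The classical Niemytzki--Wilson theorem says that a space with a real-valued coherent distance is metrizable (see~\cite{Frink}).

\begin{theorem}\label{thm:def}
Let $n\geq\dim X$. The following are equivalent.
\begin{enumerate}[(1)]
\item $(X,\tau)$ is definably metrizable.
\item $\dim S(W)<\dim W$ for every non-empty definable $W\subseteq X$.
\item The iterate $S^{n+1}(X)$ is empty.
\item $(X,\tau)$ has a definable coherent distance.
\end{enumerate}
In particular, definable metrizability is definable in families, and decidable for semialgebraic spaces.
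\end{theorem}

If $d$ is a definable metric inducing $\tau$, choose $\delta(y)$ definably with $y\in A_d(\delta(y),\eps)$. By (F3), every point of $W$ outside a set of smaller dimension has an $e$-neighbourhood in $W$ contained in a single $A_d(\delta,\eps)$. Thus Lemma~\ref{lem:Ad} gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is immediate, and the last sentence of the theorem follows from (3). We prove the other two implications in turn.

\subsection{Construction of a coherent distance}

\begin{proof}[Proof of (3)$\Rightarrow$(4)]
Partition $X$ into cells compatibly with the sets $S^i(X)$. Each cell $C$ lies in some $S^i(X)\setminus S^{i+1}(X)$, so $S(C)=\emptyset$.

We claim that, for each $\eps$, any closed and bounded definable $K\subseteq C$ is $(\delta,\eps)$-uniform for some $\delta$. Otherwise we can choose definably $x(\delta)\in X$ and $y(\delta,r)\in K\cap\Gamma(x(\delta),r,\delta,\eps)$. Let $y(\delta)$ be the $e$-limit of $y(\delta,r)$ as $r\to0$, and let $c\in K$ be the $e$-limit of $y(\delta)$ as $\delta\to0$. Given $\delta_0$, take $\delta<\delta_0$ with $|y(\delta)-c|<\delta_0$. Then $C(c,\delta_0)$ meets $\Gamma(x(\delta),r,\delta_0,\eps)$ for all $r$. So $c\in S(C)$, a contradiction.

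Every cell is definably $e$-homeomorphic to some $R^k$. Let $K_t$ be the union, over the cells of our partition, of the preimages of the cubes $[-1/t,1/t]^k$. These sets grow and exhaust $X$ as $t\to0$. By the claim, there is a definable $\delta(t)\leq t$ such that $K_t$ is $(\delta(t),t)$-uniform. Choose $t_0\leq1$ such that $\delta$ is increasing on $(0,t_0]$, and put $\eta(t)=\delta(t/4)$. We show that
\begin{equation}\label{eq:all}
\forall x\in X\ \forall t\leq t_0\ \exists r\ \forall u\in[t,t_0]\quad K_u\cap\Gamma(x,r,\eta(u),u)=\emptyset.
\end{equation}
If this fails for $x$ and $t$, choose a counterexample $u(r)$ definably, and let $v\in[t,t_0]$ be its limit as $r\to0$. For small $r$ we have $v/2\leq u(r)\leq2v$. Hence $K_{v/2}$ meets $\Gamma(x,r,\delta(v/2),v/2)$ for all $r$, contrary to the choice of $\delta(v/2)$.

For $t\leq t_0$, write $x\sim_tx'$ if the following holds for all $u\in[t,t_0]$ and $y\in K_u$: if one of $x,x'$ lies in $U(y,\eta(u))$, then both lie in $U(y,u)$. Let
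\[
\rho(x,x')=\inf\big(\{t\leq t_0:x\sim_tx'\}\cup\{t_0\}\big).
\]
For $r$ as in~\eqref{eq:all}, every $x'\in U(x,r)$ satisfies $x\sim_tx'$. So all the sets $B(x,t)$ are $\tau$-neighbourhoods of $x$.

Finally, given $x$ and $\eps$, choose $u\leq\min\{\eps,t_0\}$ with $x\in K_u$, and put $t=\eta(u)$. Suppose that $\rho(x,x')<t$ and $\rho(x',x'')<t$. Applying $x\sim_tx'$ at level $t$ with $y=x$ gives $x'\in U(x,t)=U(x,\eta(u))$. Applying $x'\sim_tx''$ at level $u$ with $y=x$ then gives $x''\in U(x,u)$. Thus $B^2(x,t)\subseteq U(x,\eps)$.
\end{proof}

\subsection{Construction of a metric}

In this subsection $X$ is non-empty and $\rho$ is a definable coherent distance on it. Call $z\in X$ \emph{flat} if $\tau$ agrees with the euclidean topology on $B(z,t)$ for some $t$. Every $e$-neighbourhood in $X$ of a flat point is also a $\tau$-neighbourhood of it. The next lemma should be compared with Walsberg's results on the generic structure of definable metric spaces~\cite{Wal}.

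\begin{lemma}\label{lem:flat}
The set of points that are not flat has dimension less than $\dim X$.
\end{lemma}
\begin{proof}
The hypotheses and the conclusion are first-order. So we may assume that the language is countable, that $\RR$ is $\aleph_1$-saturated, and that $X$ and $\rho$ are definable without parameters. Let $n=\dim X$. We show that any generic $z\in X$ is flat.

Let $k$ be the least dimension of a definable $\tau$-neighbourhood of $z$. Choose $s\notin\dcl(z)$ with $\dim B^3(z,s)=k$, and name $s$ in the language. Let $y$ be generic in $B(z,s)$ over $z$, and put $L=B^2(y,s)$. Since $B(z,s)\subseteq L\subseteq B^3(z,s)$, the set $L$ is a $\tau$-neighbourhood of $z$ of dimension $k$. Also $\dim(z/y)=n+k-\dim(y)\geq k$, so $z$ is generic in $L$ over $y$. Name $y$ as well.

We claim that the inclusion $\iota:(L,e)\to(X,\tau)$ is continuous at $z$. Take any $t\leq s$ with $t\notin\dcl(z)$, and let $y'$ be generic in $B(z,t)$ over $z,t$. As $y'\in L$, we have $\dim(y'/t)\leq k$, and hence
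\[
\dim(z/y',t)=2k-\dim(y'/t)\geq k.
\]
By (F4), all points of $L$ near $z$ lie in $B(y',t)\subseteq B^2(z,t)$. Since $t$ can be arbitrarily small, the claim follows.

By (F1) and (F4), there is a closed box $Q$ with $z$ in its interior such that $K=L\cap Q$ is $e$-closed and $\iota$ is continuous at every point of $K$. We choose its corners so that $z$ stays generic in $L$ over them. Any definable curve in $K$ has an $e$-limit in $K$, which is then its unique $\tau$-limit. By definable choice, every point in the $\tau$-closure of a definable subset of $K$ is the $\tau$-limit of a definable curve in that subset. Hence $K$ is $\tau$-closed, and the two topologies agree on $K$.

It remains to show that $z\notin\cl_\tau(L\setminus K)$. For $w\in L\setminus K$, put $h(w)=\inf_{q\in K}\rho(w,q)>0$, and choose definably $p(w)\in K$ with $\rho(w,p(w))<2h(w)$. The set
\[
Z=\{(p(w),h(w)):w\in L\setminus K\}
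\]
has dimension at most $k$. If $w\in B(z,t)$, then $h(w)<t$ and $p(w)\in K\cap B^2(z,2t)$. So $z\in\cl_\tau(L\setminus K)$ would imply $(z,0)\in\partial_eZ$. This is impossible by (F1), since $z$ has rank $k$ over the parameters of $Z$.
\end{proof}

\begin{lemma}\label{lem:open}
There is a definable $\tau$-open set $Y\subseteq X$ such that $\dim(X\setminus Y)<\dim X$ and $(Y,\tau)$ is definably metrizable.
\end{lemma}
\begin{proof}
For flat $z$, choose definably $t(z),s(z),r(z)>0$ such that the two topologies agree on $B(z,t(z))$ and
\begin{equation}\label{eq:rs}
B^2(z,s(z))\subseteq B(z,t(z)),\qquad B(z,t(z))\cap X(z,r(z))\subseteq B(z,s(z)).
\end{equation}
By Lemma~\ref{lem:flat} and cell decomposition, there is an $e$-closed definable $Z\supseteq\partial_eX$ with $\dim Z<\dim X$ such that $Y=X\setminus Z$ consists of flat points and $s$ is $e$-continuous on $Y$. The set $Y$ is $\tau$-open by flatness.

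Let $g(z)=\min\{1,\inf_{q\in Z}|z-q|\}$, which is $1$ if $Z$ is empty. Decreasing $r$, we may assume that $r\leq g/2$ on $Y$. Fix $x\in Y$. Any $z\in Y$ with $|x-z|<r(z)$ satisfies $|x-z|\leq1$ and $g(z)\geq 2g(x)/3$. These inequalities define a closed and bounded subset of $Y$. So there is $\sigma(x)>0$ with $s(z)\geq\sigma(x)$ for all such $z$.

For $x,z\in Y$, put
\[
\phi_z(x)=\begin{cases}r(z)-|x-z|&\text{if }x\in B(z,s(z))\text{ and }|x-z|<r(z),\\0&\text{otherwise.}\end{cases}
\]
We claim that $|\phi_z(x)-\phi_z(x')|\leq|x-x'|$ for all $z$ whenever $\rho(x,x')<\sigma(x)$. If one of $x,x'$ lies outside $X(z,r(z))$, then both values lie between $0$ and $|x-x'|$. If both lie inside, then $\rho(x,x')<s(z)$, and~\eqref{eq:rs} shows that either both or neither of them lie in $B(z,s(z))$. The claim follows in each case.

Define $d_Y(x,x')=\sup_{z\in Y}|\phi_z(x)-\phi_z(x')|$. By the claim and flatness, $d_Y(x,x')\to0$ as $x'\to x$ in $\tau$. Conversely, if $d_Y(x,x')<r(x)$, then $\phi_x(x')>0$. Hence $x'\in B(x,t(x))$ and $|x-x'|\leq d_Y(x,x')$. As the two topologies agree on $B(x,t(x))$, it follows that $d_Y$ is a metric inducing $\tau$ on $Y$.
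\end{proof}

The following gluing lemma is modelled on the classical constructions that extend a metric from a closed subset. Here $\rho$ takes the place of the ambient metric used in those constructions.

\begin{lemma}\label{lem:glue}
Let $Y\subseteq X$ be definable and $\tau$-open, and let $A=X\setminus Y$. If $(Y,\tau)$ and $(A,\tau)$ are definably metrizable, then so is $(X,\tau)$.
\end{lemma}
\begin{proof}
We may assume that both sets are non-empty, with definable metrics $d_Y,d_A\leq1$. All limits in this proof refer to $\tau$. For $y\in Y$, put $h(y)=\inf_{a\in A}\rho(y,a)>0$. Choose definably $p(y)\in A$ and $\kappa(y)>0$ with
\[
\rho(y,p(y))<2h(y),\qquad B^2(y,\kappa(y))\subseteq Y.
\]
By coherence, if $y\to a\in A$, then $h(y)\to0$ and $p(y)\to a$.

Let $\lambda(y)$ be the supremum of those $l\in(0,1]$ such that the open $d_Y$-ball of radius $l$ about $y$ is contained in $B(w,\kappa(w))$ for some $w\in Y$. The function $\lambda$ is positive and $1$-Lipschitz for $d_Y$. Let $N(y)$ be the open $d_Y$-ball of radius $\lambda(y)$ about $y$. If $y'\in N(y)$, then $y,y'\in B(w,\kappa(w))$ for some $w$. The choice of $\kappa$ gives $\kappa(w)\leq h(y)$, so $y'\in B^2(y,h(y))$. Thus $y\in B(a,t)$ implies $N(y)\subseteq B^3(a,t)$ for $a\in A$. Consequently,
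\begin{equation}\label{eq:N}
\sup_{y'\in N(y)}h(y')\to0\quad\text{and}\quad\sup_{y'\in N(y)}d_A(a,p(y'))\to0\quad\text{as }y\to a\in A.
\end{equation}

For $w,y\in Y$, put $\theta_w(y)=\max\{0,1-d_Y(w,y)/\lambda(y)\}$. The family $(\theta_w)_w$ is equicontinuous on $Y$, since $\lambda$ is continuous and positive and $d_Y\leq1$. For definable $f:Y\to[0,1]$, put $\hat f(y)=\sup_{w\in Y}f(w)\theta_w(y)$. The functions $\hat f$ are also equicontinuous on $Y$, and
\begin{equation}\label{eq:hat}
f(y)\leq\hat f(y)\leq\sup_{y'\in N(y)}f(y').
\end{equation}

Consider the following definable family of functions $X\to[0,1]$:
\begin{itemize}
\item $\hat h$, and $\hat h\theta_w$ for $w\in Y$, all extended by $0$ on $A$;
\item for $b\in A$, the function $G_b$ equal to $d_A(b,\cdot)$ on $A$ and to $\hat f_b$ on $Y$, where $f_b(y)=d_A(b,p(y))$.
\end{itemize}
Let $d(x,x')$ be the supremum of $|G(x)-G(x')|$ over all $G$ in this family. This is a definable pseudometric, and it agrees with $d_A$ on $A$. The family is equicontinuous at points of $Y$, because $Y$ is open. It is equicontinuous at points of $A$ by~\eqref{eq:N} and~\eqref{eq:hat}. So $x'\to x$ implies $d(x,x')\to0$.

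Conversely, suppose that $d(x,x')\to0$ with $x$ fixed. If $x\in A$, we need only consider $x'\in Y$. Then
\[
h(x')\leq\hat h(x')\leq d(x,x'),\qquad d_A(x,p(x'))\leq G_x(x')\leq d(x,x').
\]
So $p(x')\to x$ and $\rho(p(x'),x')\to0$, and coherence gives $x'\to x$. If $x\in Y$, then $\hat h(x')$ and $\hat h(x')\theta_x(x')$ both tend to $\hat h(x)>0$. So eventually $x'\in Y$, and $\theta_x(x')\to1$. Hence $d_Y(x,x')\to0$. Therefore $d$ induces $\tau$, and it is a metric because $\tau$ is Hausdorff.
\end{proof}

\begin{proof}[Proof of (4)$\Rightarrow$(1)]
We use induction on $\dim X$, the empty space being trivial. Let $Y$ be given by Lemma~\ref{lem:open}. The complement of $Y$ has a definable coherent distance and smaller dimension, so it is definably metrizable. Now apply Lemma~\ref{lem:glue}.
\end{proof}

\begin{corollary}\label{cor:uniform}
If $\tau$ is induced by a uniformity with a definable base of entourages, then it is definably metrizable. In particular, every definable Hausdorff group topology on a definable group is definably metrizable.
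\end{corollary}
\begin{proof}
As in Lemma~\ref{lem:gauge}, there is a definable base of entourages $E_t$ that is increasing in $t$. We may take each $E_t$ to be symmetric. Then $\rho(x,y)=\inf(\{t:(x,y)\in E_t\}\cup\{1\})$ is a definable coherent distance.
\end{proof}

\subsection{Borel metrics}

\begin{proposition}\label{prop:borel}
Suppose that $\RR$ expands the real field. Then $(X,\tau)$ is definably metrizable if and only if $\tau$ is induced by a metric that is Borel as a function on $X^2\subseteq\R^{2m}$.
\end{proposition}
\begin{proof}
Definable functions are Borel. Conversely, let $d$ be a Borel metric inducing $\tau$, and suppose that condition (2) of Theorem~\ref{thm:def} fails. Then some $S_\eps(W)$ contains a patch $C$ of $W$, of dimension $k$ say. The sets $A_d(\delta,\eps)$ are coanalytic, so their traces on $C$ have the Baire property. After shrinking $C$, one of them, $A=A_d(\delta,\eps)$, is comeagre in $C$.

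Let $E$ be the definable set of those $c\in C$ for which some $x$ satisfies $c\in\cl_e(C\cap\Gamma(x,r,\delta,\eps))$ for all $r$. This set is dense in $C$. Indeed, take $c_0\in C$ and $\delta'\leq\delta$ so small that $\cl_eW(c_0,\delta')\subseteq C$. For a suitable $x$, the compact sets $\cl_e(W(c_0,\delta')\cap\Gamma(x,r,\delta,\eps))$ are nested and non-empty, and any common point lies in $E$. So $E$ contains a patch $C'$. For $c\in C'$, choose definably $x(c)$ and
\[
y(c,r)\in C\cap\Gamma(x(c),r,\delta,\eps)\quad\text{with }|y(c,r)-c|<r.
\]

Fix an integer $j\geq1$ and a patch $O\subseteq C'$. There is $r<1/j$ with $\dim y(O,r)=k$. Otherwise $\{(y(c,r),r):c\in O,\ r<1/j\}$ would have dimension at most $k$ and would have $O\times\{0\}$ in its frontier, contrary to (F1). For this $r$, the map $y(\cdot,r)$ is $e$-continuous and injective on some patch inside $O$, and hence open there. The preimage of $A$ is comeagre in that patch.

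As $O$ was arbitrary, the set of $c$ such that $y(c,r)\in A$ for some $r<1/j$ is comeagre in $C'$. Choose $c$ in this set for every $j$. Then $A$ meets $\Gamma(x(c),r,\delta,\eps)$ for all $r$, contradicting Lemma~\ref{lem:Ad}.
\end{proof}

\section{Spaces of dimension at most two}\label{sec:two}

In this section $\RR$ expands the real field and $(X,\tau)$ is metrizable.

\begin{theorem}\label{thm:two}
If $\dim X\leq2$, then $(X,\tau)$ is definably metrizable.
\end{theorem}

We begin with the one-dimensional subsets of $X$.

\begin{lemma}\label{lem:curves}
If $W\subseteq X$ is non-empty and definable with $\dim W\leq1$, then $\dim S(W)<\dim W$.
\end{lemma}
\begin{proof}
Fix $\eps$. By Theorem~\ref{thm:metr}, regularity and (F3), for every $c\in W$ outside a set of smaller dimension there is $\delta$ such that:
\begin{itemize}
\item $\cl_\tau U(y,\delta)\subseteq U(y,\eps)$ for all $y\in W(c,\delta)$;
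\item for each $x$, the set $W(c,\delta)\cap\Gamma(x,r,\delta,\eps)$ is finite for small $r$.
\end{itemize}
By the first property, each $y\in W(c,\delta)$ lies outside $\Gamma(x,r,\delta,\eps)$ for small $r$. So the finite sets above are eventually empty, and $c\notin S_\eps(W)$.
\end{proof}

By Lemma~\ref{lem:curves} and Theorem~\ref{thm:def}(3), it remains to prove that $\dim S(X)<2$ when $\dim X=2$. Transporting $\tau$ along a definable injection, we may assume that $X\subseteq\R^2$. Passing to a reduct, we may assume that the language is countable and that $X$ and $U$ are definable without parameters. All radii below can be taken rational. Call $c=(c_1,c_2)\in X$ \emph{generic} if $\dim(c)=2$. We must show that no generic point lies in $S(X)$.

\begin{definition}
A \emph{leaf} at $c$ is a one-dimensional set $L\subseteq X$, definable over a finite set over which $c$ is generic in $L$, with the following property. For every $\eps$ there is $r$ such that
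\begin{equation}\label{eq:leaf}
U(y,r)\subseteq U(y',\eps)\quad\text{for all }y,y'\in L\text{ near }c.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:leaf}
If $c$ is generic and not $\tau$-isolated, then there is a leaf at $c$.
\end{lemma}
\begin{proof}
Let $N_\delta=\{y\in X(c,\delta):U(y,\delta)\cap U(c,\delta)\neq\emptyset\}$.

\textbf{Case 1:} $\dim N_\delta=2$ for all $\delta$.

By Theorem~\ref{thm:metr}, $c\notin S^*(X)$. So, given $\eps$, there are $r$, $\delta$ and a rational open box $Q\ni c$ with $\dim(Q\cap\Gamma(c,r,\delta,\eps))<2$. By (F4), the same holds with $c$ replaced in $\Gamma$ by any $x$ near $c$. Hence there is a rational $\mu=\mu(\eps)\leq\eps$ such that, for $x,y\in X(c,\mu)$ with $\dim(y/x)=2$,
\begin{equation}\label{eq:mu}
U(x,\mu)\cap U(y,\mu)\neq\emptyset\ \Longrightarrow\ U(x,\mu)\subseteq U(y,\eps).
\end{equation}
Put $\mu_1=\mu(\eps)$ and $\mu_2=\mu(\mu_1)$. Choose $w\in N_{\mu_2}$ with $\dim(w/c)=2$, so that also $\dim(c/w)=2$. Applying~\eqref{eq:mu} to $(c,w)$ and then to $(w,c)$ gives
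\[
U(c,\mu_2)\subseteq U(w,\mu_1)\subseteq U(c,\eps).
\]
By (F4) over $w$, we get $U(y,\mu_2)\subseteq U(y',\eps)$ for all $y,y'$ near $c$. So $\{y\in X:y_2=c_2\}$ is a leaf at $c$.

\textbf{Case 2:} $\dim N_{\delta_0}\leq1$ for some $\delta_0$.

For each rational $\delta\leq\delta_0$ the set $U(c,\delta)$ is infinite, so it contains a point $z_\delta$ with $\dim(z_\delta/c)\geq1$. Since $\dim(z_\delta)\leq2$, we get $\dim(c/z_\delta)\geq1$. The $z_\delta$-definable set $M_\delta=\{y:z_\delta\in U(y,\delta)\}$ contains $c$, and near $c$ it is contained in $N_\delta$. So its intersection with a small rational box around $c$ is one-dimensional, and $c$ is generic in it over $z_\delta$.

The definable subsets of $N_{\delta_0}$ have only finitely many germs at $c$, since $\dim N_{\delta_0}\leq1$. Hence one of these intersections, say $L$, has the same germ at $c$ as $M_\delta$ for arbitrarily small $\delta$. For every $r$, all $y\in L$ near $c$ therefore satisfy $U(y,r)\cap U(c,r)\neq\emptyset$.

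By Lemma~\ref{lem:curves}, $c\notin S(L)$. So, given $\eps$, there is $r$ such that no $y\in L$ near $c$ lies in $\Gamma(c,r,r,\eps)$. Thus there is a rational open box $Q\ni c$ with $U(c,r)\subseteq U(y',\eps)$ for all $y'\in L\cap Q$. By (F4), we may replace $c$ here by any $y\in L$ near $c$. This is~\eqref{eq:leaf}.
\end{proof}

\begin{lemma}\label{lem:transversal}
If $c$ is generic and there is a leaf $L$ at $c$, then $c\notin S(X)$.
\end{lemma}
\begin{proof}
Near $c$, the leaf is the graph of a continuous function of one coordinate, say the first. The point $c$ is generic in $T=\{y\in X:y_1=c_1\}$ over $c_1$, so $c\notin S(T)$ by Lemma~\ref{lem:curves}.

Given $\eps$, let $\eps'$ be a radius that~\eqref{eq:leaf} provides for $\eps$. Choose $\delta'$ such that $T(c,2\delta')$ is $(\delta',\eps')$-uniform, and let $\delta$ be a radius that~\eqref{eq:leaf} provides for $\delta'$. For some rational $\eta>0$, the point $y=c$ has the following property, witnessed by points of $L$. Whenever $|u-y_1|<\eta$, there is $y'\in X(y,\delta')$ with
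\[
y'_1=u,\qquad U(y,\delta)\subseteq U(y',\delta'),\qquad U(y',\eps')\subseteq U(y,\eps).
\]
This property is definable without parameters, so it holds for all $y$ near $c$.

Taking $u=c_1$, we assign to each $y$ near $c$ a point $y'\in T(c,2\delta')$ such that $y\in\Gamma(x,r,\delta,\eps)$ implies $y'\in\Gamma(x,r,\delta',\eps')$. Hence an $e$-neighbourhood of $c$ is $(\delta,\eps)$-uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemmas~\ref{lem:leaf} and~\ref{lem:transversal}, we need only consider a generic point $c$ that is $\tau$-isolated. By (F4), there are $\eps_0$ and a rational open box $Q\ni c$ such that $U(y,\eps_0)=\{y\}$ for all $y\in Q$.

Let $\delta,\eps,r\leq\eps_0$. The set $Q\cap\Gamma(x,r,\delta,\eps)$ is empty if $x\in Q$, and equals $Q\cap U(x,r)$ otherwise. So a subset of $Q$ is $(\delta,\eps)$-uniform if and only if it is $\tau$-closed. Since $c\notin S^*(X)$, we may shrink $Q$ so that every $x\in X$ satisfies $\dim(Q\cap U(x,r))\leq1$ for small $r$.

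For $x\in X\setminus Q$, let
\[
E_x=Q\cap\bigcap_r\cl_e(Q\cap U(x,r)).
\]
Each point of $E_x$ lies in $\partial_e(Q\cap U(x,r))$ for all small $r$. These frontiers are finite and of bounded size, so $E_x$ is finite. Let $E$ be the union of the sets $E_x$. If $c\notin E$, then by (F4) some closed box $Q'\subseteq Q$ around $c$ misses $E$. By compactness of $Q'$, it is $\tau$-closed, and so $c\notin S(X)$.

Suppose, towards a contradiction, that $c\in E$. By definable choice, $c\in E_x$ for some $x\in\dcl(c)$. As $E_x$ is finite, also $c\in\dcl(x)$. So $x$ is generic, and it is not $\tau$-isolated. Near $x$ there is an $e$-homeomorphism $g$, definable without parameters, with $g(x)=c$ and $g(x')\in E_{x'}$ for all $x'$ in its domain. By Lemma~\ref{lem:leaf} there is a leaf $L$ at $x$, which we may take inside the domain of $g$. Then $c$ is generic in the one-dimensional set $M=g(L)\subseteq Q$ over the parameters of $L$.

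Let $\eps$ be small. By~\eqref{eq:leaf}, for all $x'\in L$ near $x$ we have $g(x')\in\cl_e(Q\cap U(x,\eps))$. Since $\partial_e(Q\cap U(x,\eps))$ is finite, $U(x,\eps)$ meets every $e$-neighbourhood of $c$ in $M$. So $x$ lies in the $\tau$-closure of each such neighbourhood, and none of them is $\tau$-closed. Hence $c\in S(M)$, contradicting Lemma~\ref{lem:curves}.
\end{proof}

The proof uses the Baire category theorem, through Theorem~\ref{thm:metr}. The one-dimensional result of~\cite{AT} holds over more fields, and we leave the corresponding question open.

\begin{question}
Does Theorem~\ref{thm:two} hold whenever $R$ has a dense subset of cardinality less than $|R|$?
\end{question}

\appendix

\section{Examples}\label{sec:examples}

Here $\RR$ is any o-minimal expansion of an ordered field.

\begin{example}[The Sorgenfrey Line]
Take $X=R$ and $U(x,t)=[x,x+t)$. Then $\Gamma(x,r,\delta,\eps)$ contains the interval $(x,x+r)$, so $S^*(X)=X$. Both criteria fail.
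\end{example}

The next example combines the construction of Heath's V-space~\cite{Hea} with the translated parabolas that appear in the hollow plane of~\cite[Appendix A]{AT}.

\begin{example}[The parabola space]\label{ex:parabola}
Let $X=R^2\times[0,1)$. Regard $(v,0)$ as a \emph{vertex} $v$. For $s>0$, regard $(v,s)$ as an \emph{edge} of \emph{length} $s$ joining $v$ to $v+(s,s^2)$. Declare each edge to be isolated. For a vertex $v$, let $U(v,t)$ consist of $v$ and the edges at $v$ of length less than $t$. This defines a semialgebraic Hausdorff space of dimension three.

Let $W$ be the set of vertices. For $x\in W$ and small $r$, the set $W\cap\Gamma(x,r,\delta,\eps)$ consists of two parabolic arcs issuing from $x$. For an edge $x$ it is finite. Thus $S(W)=W$, whereas $S^*(W)=\emptyset$.
\end{example}

\begin{proposition}\label{prop:example}
The parabola space is metrizable but not definably metrizable.
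\end{proposition}
\begin{proof}
The neighbours of a vertex $v$ lie on the two parabolas $v\pm\{(s,s^2):s\in R\}$. So distinct vertices have at most eight common neighbours.

Following Erd\H{o}s and Hajnal~\cite{EH}, we show that every set $V$ of vertices has a well-ordering in which each vertex has finitely many earlier neighbours. We use induction on $|V|$. If $V$ is countable, take an ordering of type at most $\omega$. Otherwise, write $V$ as the union of a continuous increasing chain of smaller sets $V_\alpha$, with $V_0=\emptyset$, such that each $V_\alpha$ contains all common neighbours in $V$ of any two of its points. A vertex of $V_{\alpha+1}\setminus V_\alpha$ has at most one neighbour in $V_\alpha$. So it suffices to order each difference by induction and concatenate.

Fix such a well-ordering of all the vertices. Let $t(v)$ be the least length of an edge from $v$ to an earlier vertex, or $1$ if there is none. The sets $U(v,t(v))$ are pairwise disjoint. For distinct points in the same set $U(v,t(v))$, let their distance be the larger of their third coordinates. Let all other pairs of distinct points have distance $1$. This is a metric, and it induces the topology.

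Now suppose that a definable metric $d$ induces the topology. Each vertex $v$ has positive distance $a(v)$ from the set of all other vertices. Choose $t(v)$ definably so that $U(v,t(v))$ lies in the open $d$-ball of radius $a(v)/2$ about $v$. These sets are pairwise disjoint. By (F3), there are an open box in $R^2$ and $t_0>0$ with $t(v)>t_0$ throughout the box. The box contains both ends $v,v'$ of an edge of length less than $t_0$. That edge belongs to $U(v,t(v))\cap U(v',t(v'))$, a contradiction.
\end{proof}

Taking a disjoint union with $R^n$ gives a counterexample in each dimension $n\geq3$. Over the reals, Proposition~\ref{prop:borel} shows that no metric inducing the topology of the parabola space is Borel. The example also shows that ``metrizable'' cannot be strengthened to ``definably metrizable'' in Theorem~\ref{D}.

\begin{thebibliography}{99}

\bibitem{AG} P. And\'ujar Guerrero, \emph{Definable separability and second-countability in o-minimal structures}, arXiv:2405.07114.

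\bibitem{AT} P. And\'ujar Guerrero and M. E. M. Thomas, \emph{One-dimensional definable topological spaces in o-minimal structures}, arXiv preprint, October 2023.

\bibitem{ATW} P. And\'ujar Guerrero, M. E. M. Thomas and E. Walsberg, \emph{Directed sets and topological spaces definable in o-minimal structures}, J. Lond. Math. Soc. (2) 104 (2021), 989--1010.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{Eng} R. Engelking, \emph{General topology}, second edition, Heldermann, 1989.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. 17 (1966), 61--99.

\bibitem{Fle} W. G. Fleissner, \emph{If all normal Moore spaces are metrizable, then there is an inner model with a measurable cardinal}, Trans. Amer. Math. Soc. 273 (1982), 365--373.

\bibitem{Frink} A. H. Frink, \emph{Distance functions and the metrization problem}, Bull. Amer. Math. Soc. 43 (1937), 133--142.

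\bibitem{Hea} R. W. Heath, \emph{Screenability, pointwise paracompactness, and metrization of Moore spaces}, Canad. J. Math. 16 (1964), 763--770.

\bibitem{Jon} F. B. Jones, \emph{Concerning normal and completely normal spaces}, Bull. Amer. Math. Soc. 43 (1937), 671--677.

\bibitem{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Kun} K. Kunen, \emph{Partitioning Euclidean space}, Math. Proc. Cambridge Philos. Soc. 102 (1987), 379--383.

\bibitem{Nyi} P. J. Nyikos, \emph{A provisional solution to the normal Moore space problem}, Proc. Amer. Math. Soc. 78 (1980), 429--435.

\bibitem{PR} Y. Peterzil and A. Rosel, \emph{Definable one-dimensional topologies in o-minimal structures}, Arch. Math. Logic 59 (2020), 103--125.

\bibitem{Sch1} J. H. Schmerl, \emph{Avoidable algebraic subsets of Euclidean space}, Trans. Amer. Math. Soc. 352 (2000), 2479--2489.

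\bibitem{Sch2} J. H. Schmerl, \emph{Semialgebraic graphs having countable list-chromatic numbers}, arXiv:1405.4814.

\bibitem{Wal} E. Walsberg, \emph{On the topology of metric spaces definable in o-minimal expansions of fields}, arXiv:1510.07291.

\end{thebibliography}

\end{document}
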